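# Stationary phase for enhanced sheaves without normal forms, and in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Agnolo and Kashiwara proved a stationary phase formula for enhanced ind-sheaves on the line, assuming a normal form and a generic direction. We remove both assumptions and obtain a natural isomorphism of nearby cycle sheaves. We then prove a formula in any dimension, for all enhanced sheaves and for exponents with arbitrary Hessian. It applies to every holonomic D-module on $\mathbb C^n$.

## 1. Introduction

Fix a field $\mathbf k$. Let $\mathrm E(M)$ be the category of enhanced sheaves on a space $M$. Write $e^\varphi F$ for the twist of $F$ by the exponential sheaf $\mathsf E^{\operatorname{Re}\varphi}$. Let $\mathcal F$ be the enhanced Fourier–Sato transform on $\mathbb C^n$, with kernel $e^{-z\cdot w}$. These notions are recalled in §2.

### 1.1. Previous results

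A Puiseux germ $(a,\theta,f)$ on $\mathbb C$ is *admissible* if $f$ is unbounded and, when $a=\infty$, is not linear modulo bounded functions. Its Legendre transform $(b,\eta,g)$ is defined by $w=f'(z)$ and $g=f-zw$. D'Agnolo and Kashiwara [DK1, Theorem 7.5.1] proved that their multiplicity test functors satisfy

$$\mathsf G_{(b,\eta,g)}(\mathcal FK)\simeq \mathsf G_{(a,\theta,f)}(K).\tag{1}$$

Here $K$ is an $\mathbb R$-constructible enhanced ind-sheaf **with a normal form at $a$**, and **$\eta$ is generic**. Their proof computes the two sides separately, so it gives no natural isomorphism. They later treated linear exponents, through microlocalization [DK3, DK4].

For holonomic modules on the line the formula is classical [Ma]. The formal monodromy was computed by Fang and Sabbah [Fa, S1], and the Stokes structure by Mochizuki [Mo]. See also [KT1].

In higher dimension, Ito and Takeuchi [IT] found the exponential factors of the Fourier transform of a regular holonomic module. Takeuchi [Tak] treated modules whose composition factors are regular modules twisted by exponentials of rational functions, and left general holonomic modules open. To my knowledge, these are the most general results so far.

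### 1.2. New results

Let $\Delta$ be a small disc with coordinate $\tau$, and let $\widetilde\Delta$ be its real blow-up at $0$, with boundary $S^1$. Let $X$ be a complex manifold, possibly a point. A *meromorphic* map on $X\times\Delta$ will mean one that is holomorphic for $\tau\ne0$ and has at most a pole along $\tau=0$.

For meromorphic $z$ and $f$, with values in $\mathbb C^n$ and $\mathbb C$, and for $F\in\mathrm E(\mathbb C^n)$, put

$$\Psi_z^f(F)=\iota^*R\jmath_*(e^{-f}z^*F)\in\mathrm E(X\times S^1).$$

Here $\iota$ and $\jmath$ are the inclusions of the boundary and the interior of $X\times\widetilde\Delta$. These are twisted nearby cycles, as in [DK4]. We call $z$ a *chart*. Let $o_m$ be the rank one local system on $S^1$ with monodromy $(-1)^m$.

**Theorem A.** *Let $(a,\theta,f)$ be an admissible Puiseux germ on $\mathbb C$, with Legendre transform $(b,\eta,g)$.*

1. *Formula (1) holds for every $\mathbb R$-constructible enhanced ind-sheaf $K$ on $(\mathbb C,\mathbb P^1)$, naturally in $K$. No normal form is assumed and no direction is excluded.*
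2. *Put $x=z-a$, or $x=z$ if $a=\infty$. Write $z,w,f,g$ as meromorphic functions of a root $\tau$ of the local coordinate $x^{\pm1}$ at $a$. Let $q$ be the pole order of $x^2f''(z)$ in $\tau$. For every $F\in\mathrm E(\mathbb C)$, constructible or not, there is a natural isomorphism*
$$\Psi_w^g(\mathcal FF)\simeq\Psi_z^f(F)\otimes o_q .$$

In dimension $n$ we use *affine charts*

$$w(y,\tau)=w_0(\tau)+B(\tau)y,\qquad y\in Y,$$

where $Y\subset\mathbb C^n$ is a domain, $w_0$ and $B$ are meromorphic, and $\det B\not\equiv0$. The chart $w=\tau^{-p}y$ describes the hyperplane at infinity. Other diagonal matrices of powers of $\tau$ describe the other toric divisors.

Let $g(y,\tau)$ be any meromorphic function. Among the elementary divisors of its Hessian $H=\partial_y^2g$ along $\tau=0$, let $\tau^{-m_1},\dots,\tau^{-m_r}$ be those that have a pole. Put $m=\sum m_j$.

**Theorem B.** *After a constant linear change of the coordinates $y=(y',y'')\in\mathbb C^r\times\mathbb C^{n-r}$, the following holds at every point of $Y$ outside a proper analytic subset that depends only on $g$. Move that point to $0$. For $x'\in\mathbb C^r$ near $0$ and $v\in\mathbb C^{n-r}$, put*

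$$z=B^{-T}\bigl(-\partial_yg(x',0,\tau)+(0,v)\bigr),\qquad f=g(x',0,\tau)+z\cdot w(x',0,\tau).\tag{2}$$

*There are a biholomorphic germ $\gamma$ of $(\mathbb C^n,0)$ and a holomorphic germ $\chi$ such that, naturally in $F\in\mathrm E(\mathbb C^n)$,*

$$\gamma^*\,\Psi_w^g(\mathcal FF)\simeq e^{-\chi}\,\mathcal F_v\Psi_z^f(F)\otimes o_m\qquad\text{near }\{0\}\times S^1.$$

*Here $\mathcal F_v$ is the partial transform in $v$. If $r=n$, then (2) is the inverse Legendre transform of $g$, and the formula reads $\Psi_w^g(\mathcal FF)\simeq\Psi_z^f(F)\otimes o_m$.*

Let $\mathcal M$ be a holonomic algebraic D-module on $\mathbb C^n$, with Fourier transform $\widehat{\mathcal M}$. Write $\operatorname{gr}_f(z^*\mathcal M)$ for the piece of exponent $f$ in the graded Stokes local system of solutions, over general points of $X$. Its rank is the multiplicity of the exponential factor $f$. Its monodromy along $S^1$ is the formal monodromy.

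**Corollary C.** *Let $\mathcal M$ be any holonomic algebraic D-module on $\mathbb C^n$, and apply Theorem B at a general point. Near $\{0\}\times S^1$, the object $\mathcal F_v\Psi_z^f(\mathcal Sol^{\mathrm E}\mathcal M)$ is locally constant in the sense of §6, with local system $\operatorname{gr}_g(w^*\widehat{\mathcal M})\otimes o_m$. If $r=n$, then*

$$\operatorname{gr}_g(w^*\widehat{\mathcal M})\simeq\operatorname{gr}_f(z^*\mathcal M)\otimes o_m .$$

In particular, the multiplicity of *every* exponent $g$ of $\widehat{\mathcal M}$ along the hyperplane at infinity is computed from $\mathcal M$ at distance $O(1/|w|)$ from the stationary point $-\nabla g(w)$. Section 6 gives examples and discusses other divisors.

### 1.3. Method

We rescale around the stationary point until the phase becomes a fixed quadratic form, keeping the stationary point as a parameter. The Fourier transform commutes with nearby cycles, so only a Gaussian integral remains.

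The rescaling is the classical wave packet scaling. Abbes and Saito [AS] used an algebraic version, a blow-up along the diagonal, for rank one $\ell$-adic sheaves in one variable. The case $g=0$, $w=y/\tau$ of Theorem B is essentially the comparison of microlocalization with the smash functor in [DK3].

## 2. Nearby cycles of enhanced sheaves

We follow [DK1, §2]. The category $\mathrm E(M)$ is the quotient of $D^b(\mathbf k_{M\times\mathbb R_t})$ by the objects killed by convolution with $\mathbf k_{\{t\ge0\}}$. Complexes pulled back from $M$ are zero in it. Put $\mathsf E^\varphi=\mathbf k_{\{t+\operatorname{Re}\varphi\ge0\}}$. Then $\mathsf E^0$ is the unit for convolution.

A continuous map $\alpha$ induces functors $\alpha^*$, $R\alpha_*$ and $R\alpha_!$ through $\alpha\times\mathrm{id}_{\mathbb R}$. They satisfy the usual adjunction, base change and projection formulas. For continuous $\varphi\colon M\to\mathbb C$, the twist $e^\varphi F$ is the direct image of $F$ under the homeomorphism $(x,t)\mapsto(x,t-\operatorname{Re}\varphi(x))$.

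For a parameter space $P$, the Fourier transform on $\mathrm E(P\times\mathbb C^n)$ is

$$\mathcal FF=Rp_{2!}\bigl(e^{-v\cdot u}p_1^*F\bigr)[n],$$

where $p_1$ and $p_2$ are the projections from $P\times\mathbb C_v^n\times\mathbb C_u^n$. It is an equivalence, whose quasi-inverse $\overline{\mathcal F}$ has kernel $e^{v\cdot u}$ [Tam, KS2, DK3]. By base change, both functors commute with inverse images in $P$.

Let $S$ be a manifold with boundary, with inclusions $\iota\colon\partial S\to S$ and $\jmath\colon S^\circ\to S$. Put $\psi=\iota^*R\jmath_*\colon\mathrm E(S^\circ)\to\mathrm E(\partial S)$. This functor depends only on a neighbourhood of the boundary. We use the same notation on $S\times\mathbb C^n$, and write $\mathrm{pr}$ for the projections that forget $\mathbb C^n$.

**Lemma 2.1.** *There are the following natural isomorphisms.*

- (a) *$\psi(e^\varphi G)\simeq e^{\varphi|_{\partial S}}\psi G$, if $\varphi$ is continuous up to the boundary.*
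- (b) *$\psi(\Phi^*G)\simeq\psi G$, if $\Phi$ is an open embedding of a neighbourhood of $\partial S$ into $S$ that fixes $\partial S$ pointwise.*
- (c) *$\psi(\mathrm{pr}^*G)\simeq\mathrm{pr}^*\psi G$.*
- (d) *$\psi(\mathcal FG)\simeq\mathcal F(\psi G)$, for $G\in\mathrm E(S^\circ\times\mathbb C^n)$.*

*Proof.* Parts (a) and (b) express invariance under homeomorphisms. Part (c) holds because $\mathrm{pr}^*=\mathrm{pr}^![-2n]$ commutes with $R\jmath_*$. For (d), take right adjoints in $\jmath^*\overline{\mathcal F}\simeq\overline{\mathcal F}\jmath^*$. This gives $\mathcal FR\jmath_*\simeq R\jmath_*\mathcal F$. Now apply $\iota^*$. ∎

Let $Q$ be a continuous map from a manifold $T$ to the invertible complex symmetric $n\times n$ matrices. The real form $\operatorname{Re}(Qv\cdot v)$ has signature $(n,n)$. Its positive and negative eigenspaces give a splitting $T\times\mathbb C^n=N_+\oplus N_-$. Let $o_Q$ be the orientation sheaf of $N_+$.

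If $Q$ is diagonal, then $N_+=\bigoplus_j Q_{jj}^{-1/2}\mathbb R$. The monodromy of $o_Q$ along a loop is then $-1$ raised to the winding number of $\det Q$.

**Lemma 2.2.** *For $G\in\mathrm E(T)$, naturally $R\mathrm{pr}_!(e^{Qv\cdot v/2}\mathrm{pr}^*G)[n]\simeq G\otimes o_Q$.*

*Proof.* By the projection formula we may take $G=\mathsf E^0$. For suitable metrics on $N_\pm$, we must integrate the constant sheaf on $\{t+|v_+|^2\ge|v_-|^2\}$. The fibres along $N_-$ are closed balls or are empty. Integrating along $N_-$ therefore gives $\mathbf k_{\{t+|v_+|^2\ge0\}}$.

For $t<0$, the fibre of this set along $N_+$ is $S^{n-1}\times[0,\infty)$, which has no compactly supported cohomology. For $t\ge0$, it is the whole fibre of $N_+$. The integral is thus $\mathbf k_{\{t\ge0\}}\otimes o_Q[-n]$. ∎

**Passage to ind-sheaves.** For $c\ge0$ there are canonical morphisms $F\to e^{-c}F$. Inverting them gives a category $\mathrm E^{\mathrm{st}}(M)$, whose morphisms are $\varinjlim_c\operatorname{Hom}(F,e^{-c}F')$.

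The $\mathbb R$-constructible enhanced ind-sheaves on $(\mathbb C^n,\mathbb P^n)$ form the full subcategory of $\mathrm E^{\mathrm{st}}(\mathbb C^n)$ represented by complexes that are $\mathbb R$-constructible on $\mathbb P^n\times[-\infty,+\infty]$. See [DK1, §1.7] and [DK2, Proposition 4.7.9].

The functors $\alpha^*$, $R\alpha_!$ and $e^\varphi$ commute with the canonical morphisms. So does $R\jmath_*$, because a morphism into $R\jmath_*G$ is determined by its restriction to $S^\circ$. Hence $\mathcal F$, $\Psi_z^f$ and the natural isomorphisms below all descend to $\mathrm E^{\mathrm{st}}$.

## 3. The general stationary phase isomorphism

Let $S$ be a smooth manifold with boundary and $P$ a manifold. Consider smooth maps

$$\rho\colon S^\circ\to P,\qquad z,w\colon S^\circ\to\mathbb C^n,\qquad f\colon S^\circ\to\mathbb C,$$

and put $g=f-z\cdot w$.

**Definition 3.1.** A *Gaussian frame* for $(z,w,f)$ over $\rho$ consists of:

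- smooth vector fields $\xi_v$ and smooth matrix functions $\Gamma_v$ on $S$, which depend $\mathbb R$-linearly on $v\in\mathbb C^n$ and vanish on $\partial S$;
- a smooth map $Q$ from $S$ to the invertible complex symmetric matrices;
- a smooth map $A\colon S^\circ\to GL_n(\mathbb C)$.

They must satisfy, on $S^\circ$,

$$\xi_v\rho=0,\quad \xi_vz=Av,\quad \xi_vw=A^{-T}Qv,\quad \xi_vf=w\cdot Av,\quad \xi_vA=A\Gamma_v.\tag{3}$$

This notion is self-dual. Equations (3) give $\xi_vg=-z\cdot A^{-T}Qv$ and $\xi_v(A^{-T})=-A^{-T}\Gamma_v^T$. Hence

$$\xi'_u=\xi_{Q^{-1}u},\qquad \Gamma'_u=-\Gamma_{Q^{-1}u}^T,\qquad Q'=-Q^{-1},\qquad A'=A^{-T}\tag{4}$$

is a Gaussian frame for the *dual triple* $(w,-z,g)$. Conversely, applying (4) to a frame for $(w,-z,g)$ gives one for $(-z,-w,f)$. Changing the sign of its matrix $A$ gives one for $(z,w,f)$.

**Lemma 3.2.** *Given a Gaussian frame, there is an isomorphism on $\partial S\times\mathbb C_v^n$, natural in $F\in\mathrm E(P\times\mathbb C^n)$,*

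$$\psi\bigl(e^{-f-w\cdot Av}(\rho,z+Av)^*F\bigr)\simeq e^{Qv\cdot v/2}\,\mathrm{pr}^*\psi\bigl(e^{-f}(\rho,z)^*F\bigr).$$

*Proof.* On $S\times\mathbb C^n$ consider the differential equation, with time $\lambda$,

$$\dot s=\xi_\nu(s),\qquad \dot\nu=-\Gamma_\nu(s)\nu .$$

This vector field is smooth and vanishes on the boundary. Its time-one map $\Phi$ is therefore defined on an open neighbourhood $\Omega$ of $\partial S\times\mathbb C^n$. It is an open embedding that fixes the boundary pointwise. Put $\alpha=\mathrm{pr}\circ\Phi$.

Take the trajectory starting at an interior point $(s_0,v)$. By (3), $\rho$ and $A\nu$ are constant along it, and

$$\dot z=A\nu=A(s_0)v,\qquad \dot f=w\cdot A\nu,\qquad \ddot f=A^{-T}Q\nu\cdot A\nu=Q\nu\cdot\nu .$$

Taylor's formula gives

$$\rho\circ\alpha=\rho,\qquad z\circ\alpha=z+Av,\qquad f\circ\alpha=f+w\cdot Av+\varphi,$$

where

$$\varphi(s_0,v)=\int_0^1(1-\lambda)\,Q(s(\lambda))\nu(\lambda)\cdot\nu(\lambda)\,d\lambda .$$

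This integral is continuous on all of $\Omega$, and equals $\frac12Qv\cdot v$ on the boundary. On the interior of $\Omega$ we have

$$e^{-f-w\cdot Av}(\rho,z+Av)^*F\simeq e^\varphi\,\Phi^*\mathrm{pr}^*\bigl(e^{-f}(\rho,z)^*F\bigr).$$

Now apply parts (a), (b) and (c) of Lemma 2.1. ∎

**Theorem 3.3.** *If $(z,w,f)$ has a Gaussian frame over $\rho$, then, naturally in $F\in\mathrm E(P\times\mathbb C^n)$,*

$$\psi\bigl(e^{-g}(\rho,w)^*\mathcal FF\bigr)\simeq\psi\bigl(e^{-f}(\rho,z)^*F\bigr)\otimes o_Q .$$

*Proof.* Put $G=e^{-f-w\cdot Av}(\rho,z+Av)^*F$. Substitute $x=z+Av$ in the integral defining $\mathcal FG$. Since

$$-f-w\cdot Av-v\cdot u=-g+z\cdot A^{-T}u-x\cdot(w+A^{-T}u),$$

base change gives

$$\mathcal FG\simeq e^{-g+z\cdot A^{-T}u}\,(\rho,w+A^{-T}u)^*\mathcal FF.$$

The right side is the object to which Lemma 3.2 applies, for $\mathcal FF$, the dual triple and the frame (4). Apply that lemma to both sides of the isomorphism $\psi\mathcal FG\simeq\mathcal F\psi G$ of Lemma 2.1(d). We obtain

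$$e^{-Q^{-1}u\cdot u/2}\,\mathrm{pr}^*\psi\bigl(e^{-g}(\rho,w)^*\mathcal FF\bigr)\simeq\mathcal F\Bigl(e^{Qv\cdot v/2}\,\mathrm{pr}^*\psi\bigl(e^{-f}(\rho,z)^*F\bigr)\Bigr).$$

Restrict to $u=0$ and use Lemma 2.2. ∎

From now on, we give $\widetilde\Delta$ the smooth coordinates $(h,\vartheta)$ defined by

$$\tau=h^2e^{i\vartheta},\qquad h\ge0 .$$

The functor $\psi$ depends only on the topology, so this choice does not affect it.

## 4. Proof of Theorem A

### 4.1. Part 2

Write $x=\tau^\sigma$, with $\sigma$ a nonzero integer. The operator $x^2\partial_x^2$ multiplies $\tau^j$ by $\frac j\sigma(\frac j\sigma-1)$, so the only monomials it kills are $1$ and $x$. Admissibility therefore says exactly that

$$x^2f''(z)=\tau^{-q}\beta(\tau),\qquad q\ge1,\quad \beta\text{ holomorphic},\quad\beta(0)\ne0 .$$

Take $S=\widetilde\Delta$, let $P$ be a point, and put

$$A=h^qx,\qquad \xi_v=\frac{h^q}{\sigma}\Bigl(\tfrac12\operatorname{Re}v\;h\partial_h+\operatorname{Im}v\;\partial_\vartheta\Bigr).$$

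Then $\xi_v\log\tau=h^qv/\sigma$, so $\xi_vz=Av$. It follows that $\xi_vf=wAv$ and $\xi_vw=f''Av$. Thus (3) holds with

$$Q=A^2f''=e^{-iq\vartheta}\beta(\tau),\qquad \Gamma_v=\xi_v\log A=h^q\Bigl(v+\frac q{2\sigma}\operatorname{Re}v\Bigr).$$

This is a Gaussian frame, and $o_Q\simeq o_q$. Theorem 3.3 proves part 2. The sign agrees with the one found for formal connections in [Fa, S1].

### 4.2. The multiplicity test functor

By definition [DK1, Definition 6.3.1],

$$\mathsf G_{(a,\theta,f)}(K)=\varinjlim_{V,c,\delta,\varepsilon}\operatorname{RHom}^{\mathrm E}\bigl(\mathbf k_{\{z\in V,\ -c\le t+\operatorname{Re}f<\delta|z_a|^{-\varepsilon}\}},K\bigr).$$

Here $z_a$ is a local coordinate at $a$, the set $V$ runs over the sectorial neighbourhoods of $\theta$, $c\to+\infty$, and $\delta,\varepsilon\to0^+$. By [DK1, Lemma 6.3.2(iii)], this functor takes the same value on an enhanced sheaf as on the associated ind-sheaf.

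Let $z$ and $f$ be meromorphic in $\tau$, with $z$ nonconstant. Each $\vartheta_0\in S^1$ then determines a Puiseux germ $(a,\theta,f)$, with $a=z(0)$.

**Proposition 4.1.** *If $F$ is $\mathbb R$-constructible on $\mathbb P^1\times[-\infty,+\infty]$, then naturally*

$$H^d\mathsf G_{(a,\theta,f)}(F)\simeq\varinjlim_{I\ni\vartheta_0,\ c}\operatorname{Hom}_{\mathrm E(I)}\bigl(\mathsf E^c,\Psi_z^f(F)|_I[d]\bigr),$$

*where $I$ runs over open arcs.*

*Proof.* Regard $F_1=e^{-f}z^*F$ as a complex on $\Delta^*\times\mathbb R$. The map $z$ sends small sectors around $\vartheta_0$ homeomorphically onto a cofinal family of sectorial neighbourhoods of $\theta$. Also, $|z_a|$ is comparable to a positive power of $h$. Hence

$$H^d\mathsf G_{(a,\theta,f)}(F)\simeq\varinjlim_{U,c}H^d_{\{t\ge-c\}}(U;R\jmath_*F_1),$$

where $U$ runs over the open sets

$$U=\{\vartheta\in I,\ 0\le h<h_0,\ th^\varepsilon<\delta\}\subset\widetilde\Delta\times\mathbb R,\qquad\varepsilon\in\mathbb Q_{>0}.$$

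Consider the triangle $\jmath_!F_1\to R\jmath_*F_1\to\iota_*\psi F_1$. Its third term gives the right side of the proposition. It remains to prove, for $N=\jmath_!F_1$, that

$$\varinjlim_{U,c}H^*_{\{t\ge-c\}}(U;N)=0 .$$

Fix $U$ and $c$, and put $N'=N_{\{t>-c-1\}}$. This complex agrees with $N$ near $\{t\ge-c\}$ and is supported in $\{t\ge-c-1\}$. So the morphism $R\Gamma_{\{t\ge-c\}}N\to R\Gamma_{\{t\ge-c-1\}}N$ factors through $N'$. It is therefore enough to find a set $U'\subset U$ of the same form such that $H^*(U;N')\to H^*(U';N')$ is zero.

Choose a closed arc $I_1\subset I$ with $\vartheta_0$ in its interior, and choose $0<h_1<h_0$. Put

$$Z=\{\vartheta\in I_1,\ 0\le h\le h_1\}\times[-c-2,+\infty],\qquad Z_0=Z\cap\{h=0,\ t<+\infty\}.$$

The functions $z$ and $\operatorname{Re}f$ are globally subanalytic in $(h,\vartheta)$ on this sector. So $N'$, extended by zero, is $\mathbb R$-constructible on the compact set $Z$. It vanishes on $Z_0$.

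Take a finite subanalytic triangulation of $Z$ adapted to $N'$, $U$, $\{h=0\}$ and $\{t=+\infty\}$. After a barycentric subdivision, a simplex whose vertices all lie in $\{h=0\}$ lies in $\{h=0\}$. Let $O$ be the union of the open stars of the open simplices contained in $Z_0$. Since $U\cap Z$ is open in $Z$ and contains $Z_0$, we have $O\subset U$.

A nonempty intersection of these stars is again the star of an open simplex contained in $Z_0$. The cohomology of $N'$ on the star of a simplex is its stalk at a point of that simplex [KS1, Proposition 8.1.4]. These stalks are zero, so Mayer–Vietoris gives $H^*(O;N')=0$.

On the compact subanalytic set $Z\setminus O$, the continuous function $(t+c+3)^{-1}$ vanishes wherever $h$ does. By the Łojasiewicz inequality, there are $\delta',\varepsilon'>0$ such that

$$t+c+3\ge2\delta'h^{-\varepsilon'}\quad\text{on }Z\setminus O .$$

For small $h$ this gives $t\ge\delta'h^{-\varepsilon'}$. Hence some $U'\subset U$ of the required form satisfies $U'\cap\{t\ge-c-2\}\subset O$. As $N'$ vanishes for $t\le-c-1$, the restriction from $U$ to $U'$ factors through $H^*(O;N')=0$. ∎

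### 4.3. Part 1

Represent $K$ by a constructible $F$. Then $\mathcal FF$ is constructible and represents $\mathcal FK$ [DK1, §7.1]. Choose $\vartheta_0$ so that the pair $(z,f)$ determines the germ $(a,\theta,f)$. By the definition of the Legendre transform, the pair $(w,g)$ and the same angle determine $(b,\eta,g)$.

Trivialize $o_q$ near $\vartheta_0$. Part 2 and Proposition 4.1 give (1) in each cohomological degree, naturally in $F$. This suffices, since $D^b(\mathbf k)$ is equivalent to the category of bounded graded vector spaces. Every morphism of the ind-sheaves is a morphism $F\to e^{-c}F'$ followed by the inverse of a canonical morphism. So the isomorphism is natural in $K$. ∎

## 5. Proof of Theorem B

**Step 1: the Hessian.** Let $\mathcal R$ be the ring of quotients of holomorphic functions on $Y\times\Delta$ whose denominator does not vanish identically on $\tau=0$. It is a discrete valuation ring with uniformizer $\tau$.

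Suppose that the largest pole order of an entry of $H$ is $m_1>0$. By polarization, $H\zeta\cdot\zeta$ has pole order $m_1$ for some constant vector $\zeta$. Take this vector as the first basis vector and complete the square. The multipliers $H_{1j}/H_{11}$ lie in $\mathcal R$. Repeat with the Schur complement until it has no pole. After a constant linear change of coordinates, this gives

$$H=L\,\operatorname{diag}(d_1,\dots,d_r,H')\,L^T,\qquad L=\begin{pmatrix}L_1&0\\L_2&1\end{pmatrix}.$$

Here $L_1$ is unitriangular, $L$ and $H'$ have entries in $\mathcal R$, and $d_j$ has pole order $m_j$.

At points $(y,0)$ with $y$ outside a proper analytic subset of $Y$, the matrices $L$ and $H'$ are holomorphic and each $\tau^{m_j}d_j$ is a holomorphic unit. Move such a point to $0$, and shrink $Y$ and $\Delta$ around it.

From now on, $H_{11},H_{12},H_{21},H_{22}$ denote the blocks of $H$ for the splitting $(y',y'')$. The matrices

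$$C=H_{11}^{-1}H_{12}=L_1^{-T}L_2^T\qquad\text{and}\qquad H'=H_{22}-H_{21}C\tag{5}$$

are holomorphic. Taking square roots of the units, we also find an invertible holomorphic matrix $R$ with

$$R^TH_{11}R=\operatorname{diag}(\tau^{-m_j}).$$

**Step 2: a Gaussian frame in the first $r$ variables.** Let $S=Y\times\widetilde\Delta$ and $\rho=(\tau,y'')$. We construct a frame for the triple $(y',\partial_{y'}g,g)$. Put

$$A=R\operatorname{diag}(h^{m_j}),\qquad Q=A^TH_{11}A=\operatorname{diag}(e^{-im_j\vartheta}).$$

Let $\xi_v$ be the real vector field that satisfies $\xi_vy'=Av$ and kills $y''$, $h$ and $\vartheta$. It is smooth on $S$ and vanishes on the boundary. All the equations (3) hold with $\Gamma_v=A^{-1}\xi_vA$. We must show that the entries of $\Gamma_v$ lie in the ideal $J=hC^\infty(S)$.

Put $D_j=\sum_{l\le r}A_{lj}\partial_{y_l}$ and $\Gamma_{jkl}=(A^{-1}D_jA)_{lk}$. Since $A$ is holomorphic in $y$, the entries of $\Gamma_v$ are $\sum_jv_j\Gamma_{jkl}$. The formula for $A$ gives $\Gamma_{jkl}\in h^{m_j+m_k-m_l}C^\infty(S)$. Hence

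$$\Gamma_{jkl}\in J\quad\text{whenever }m_l\le\max(m_j,m_k).\tag{6}$$

Apply $D_j$ to the identity $A^TH_{11}A=Q$. Since $D_jQ=0$, we get

$$T_{jkl}+Q_{ll}\Gamma_{jkl}+Q_{kk}\Gamma_{jlk}=0.\tag{7}$$

Here $T_{jkl}$ is the third derivative of $g$ evaluated on columns $j,k,l$ of $A$. It is symmetric in its three indices.

If $m_j$ is the largest of $m_j,m_k,m_l$, then (6) and (7) give $T_{jkl}\in J$. By symmetry, every $T_{jkl}$ lies in $J$. For arbitrary indices, (6) puts at least one of $\Gamma_{jkl}$ and $\Gamma_{jlk}$ in $J$. Then (7) puts the other in $J$ as well. So we have a Gaussian frame.

**Step 3: integrating the first $r$ variables.** On $\Delta^*\times\mathbb C_\zeta^n$ put

$$F^\sharp=e^{-w_0\cdot B^{-T}\zeta}\,(B^{-T}\zeta)^*F .$$

The substitution $x=B^{-T}\zeta$ gives $\mathcal FF^\sharp\simeq w^*\mathcal FF$. Write $\mathcal F=\mathcal F'\mathcal F''$, where $\mathcal F'$ and $\mathcal F''$ transform the first $r$ and the last $n-r$ variables. Define the functions

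$$(\zeta',\zeta'')=-\partial_yg,\qquad \phi=g+\zeta'\cdot y' .$$

The triple of Step 2 is dual to $(\zeta',y',\phi)$. So the latter has a Gaussian frame, with matrix $-Q^{-1}$. The determinant of this matrix has winding number $m$. Theorem 3.3, applied to $\mathcal F''F^\sharp$, gives

$$\Psi_w^g(\mathcal FF)\simeq\psi\bigl(e^{-\phi}(\tau,\zeta',y'')^*\mathcal F''F^\sharp\bigr)\otimes o_m.\tag{8}$$

If $r=0$, this formula holds by definition.

**Step 4: the remaining variables.** For $k>r$, let $\Xi_k=\partial_{y_k}-\sum_{j\le r}C_{jk}\partial_{y_j}$. By (5), these vector fields are holomorphic across $\tau=0$, and they kill $\zeta'$ and $\tau$. For $\tau\ne0$, they are the coordinate vector fields $\partial/\partial y_k$ of the local coordinates $(\zeta',y'',\tau)$. Hence they commute everywhere.

Let $\Phi(x',u,\tau)$ be the point reached from $(x',0,\tau)$ by flowing along each $\Xi_k$ for the complex time $u_k$. Then $\Phi$ is a biholomorphic germ that preserves $\tau$. Write $\zeta_0',\zeta_0'',\phi_0$ for the values of $\zeta',\zeta'',\phi$ at $(x',0,\tau)$. We have

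$$y''\circ\Phi=u,\qquad \zeta'\circ\Phi=\zeta_0' .$$

At fixed $\tau$ we have $d\phi=y'\cdot d\zeta'-\zeta''\cdot dy''$. Therefore

$$\partial_u(\phi\circ\Phi)=-\zeta''\circ\Phi,\qquad \partial_u^2(\phi\circ\Phi)=H'\circ\Phi .$$

Since $H'$ is holomorphic, Taylor's formula gives

$$\phi\circ\Phi=\phi_0-\zeta_0''\cdot u+\tilde\chi(x',u,\tau),$$

with $\tilde\chi$ holomorphic across $\tau=0$.

Pull back the argument of $\psi$ in (8) by $\Phi$, and write the integration variable of $\mathcal F''$ as $\zeta_0''+v$. The result is

$$e^{-\tilde\chi}\,\mathcal F_v\bigl(e^{-\phi_0}(\tau,\zeta_0',\zeta_0''+v)^*F^\sharp\bigr)\simeq e^{-\tilde\chi}\,\mathcal F_v\bigl(e^{-f}z^*F\bigr).$$

For the last isomorphism, note that (2) gives $z=B^{-T}(\zeta_0',\zeta_0''+v)$ and $f=\phi_0+w_0\cdot z$.

Let $\gamma$ and $\chi$ be the restrictions of $\Phi$ and $\tilde\chi$ to $\tau=0$. The map $\Phi$ lifts to a homeomorphism between neighbourhoods of $\{0\}\times S^1$ in $S$, equal to $\gamma\times\mathrm{id}$ on the boundary. Parts (a) and (d) of Lemma 2.1 now give the theorem. If $r=n$, then $\Phi=\mathrm{id}$ and $\tilde\chi=0$. ∎

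## 6. Holonomic D-modules

Take $\mathbf k=\mathbb C$. Call an enhanced sheaf $G$ *locally constant* if it is locally isomorphic in $\mathrm E^{\mathrm{st}}$ to a finite sum of copies of $\mathsf E^0$. Its *local system* is the sheaf associated with $I\mapsto\operatorname{Hom}_{\mathrm E^{\mathrm{st}}(I)}(\mathsf E^0,G|_I)$. Twisting by a continuous function changes neither notion.

We use two known results.

- The enhanced solution complex $\mathcal Sol^{\mathrm E}\mathcal M$ is $\mathbb R$-constructible and is compatible with inverse images [DK2]. It satisfies $\mathcal Sol^{\mathrm E}\widehat{\mathcal M}\simeq\mathcal F\,\mathcal Sol^{\mathrm E}\mathcal M$ [KS2].
- At a general point of its polar divisor, a meromorphic flat bundle has a Hukuhara–Levelt–Turrittin decomposition after ramification [S2]. Let the exponential factors be $f_j$, with multiplicities $\mu_j$. On small sectors, the enhanced solution complex is then $\bigoplus_j(\mathsf E^{f_j})^{\mu_j}$ in $\mathrm E^{\mathrm{st}}$ [DK2, IT, KT2]. The diagonal blocks of the transition matrices between sectors define the local systems $\operatorname{gr}_{f_j}$.

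**Lemma 6.1.** *Suppose that the chart $z$ is generically a submersion. Over general points of $X$, the object $\Psi_z^f(\mathcal Sol^{\mathrm E}\mathcal M)$ is locally constant, with local system $\operatorname{gr}_f(z^*\mathcal M)$.*

*Proof* (compare [DK4, §3.1]). The module $\mathcal M$ is a flat bundle outside a hypersurface. So near a general point of $X\times\{0\}$, the pullback $z^*\mathcal M$ is a meromorphic flat bundle with poles on $\tau=0$. We may also assume that each $\varphi=f_j-f$ is either holomorphic in a root of $\tau$, or is a unit times a negative power of that root.

In the first case, Lemma 2.1(a) shows that $\psi\mathsf E^\varphi$ is locally constant of rank one.

In the second case, write $\varphi=e^{i\alpha}/s$ with $s>0$. Then $(s,\alpha)$ can replace $(h,\vartheta)$ as local topological coordinates, and

$$\mathsf E^\varphi=\mathbf k_{\{s>0,\ st+\cos\alpha\ge0\}}.$$

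Near a boundary point where $\cos\alpha=0$, the function $st+\cos\alpha$ can replace $\alpha$ as a coordinate. Near the other boundary points it has constant sign. Hence $\psi\mathsf E^\varphi=\mathbf k_{\{\cos\alpha\ge0\}}$. This sheaf is independent of $t$, so it is zero as an enhanced sheaf.

Only the summand with $f_j-f$ bounded survives. The transition matrices act on it through the corresponding diagonal block. ∎

*Proof of Corollary C.* Apply Theorem B to $\mathcal Sol^{\mathrm E}\mathcal M$, and Lemma 6.1 to $\widehat{\mathcal M}$ and the chart $w$. The map $\gamma\times\mathrm{id}$ fixes $\{0\}\times S^1$, so it does not change a local system near that circle. This proves the first assertion. If $r=n$, then $\partial_{x'}z=-B^{-T}H$ is invertible for $\tau\ne0$. Lemma 6.1 then applies to $\mathcal M$ and $z$ as well. ∎

### Examples at the hyperplane at infinity

Take $w=\tau^{-p}y$ and a finite sum $g=\sum_{\lambda>0}g_\lambda(w)$. Here $g_\lambda$ is holomorphic on a cone and homogeneous of degree $\lambda\in\frac1p\mathbb Z$.

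1. Suppose that the leading term $g_\lambda$ has nonzero Hessian determinant. Then $r=n$. If $\lambda>1$, the multiplicity of $g$ in $\widehat{\mathcal M}$ equals that of $f$ in $\mathcal M$ along the hyperplane at infinity. If $\lambda<1$, it equals that of $f$ along the exceptional divisor of the blow-up of the origin.

2. Suppose that $g=g_1+g_\mu+\cdots$, in decreasing degrees, with $0<\mu<1$ and $g_\mu\not\equiv0$. Suppose that the Hessian of $g_1$ has rank $n-1$. Its kernel is spanned by the Euler vector, on which the Hessian of $g_\mu$ takes the value $\mu(\mu-1)g_\mu$. So again $r=n$. Such exponents come from irregular singularities of $\mathcal M$ along the hypersurface parametrized by $-\nabla g_1$.

3. Suppose that $g=g_1$. Then $r$ is the dimension of the image $Z$ of $-\nabla g_1$. The chart (2) is a deformation to the normal bundle of $Z$, and $f$ is linear in $v$ and independent of $\tau$. The right side of Theorem B is then a microlocalization along $Z$. These are the exponents that occur for regular modules in [IT].

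### Other divisors, and limits of the result

Let $D$ be any divisor on a smooth variety birational to $\mathbb C_w^n$. Choose an arc $w_0(\tau)$ that meets $D$ transversally at a general point. Local coordinates at that point can be taken to be rational functions of $w$. So for large $N$, the arcs $w_0(\tau)+\tau^Ny$ agree with $w_0(\tau)$ modulo $\tau^2$ in these coordinates.

After ramifying $\tau$, Corollary C for this affine chart computes the multiplicity of any exponential factor of $\widehat{\mathcal M}$ along $D$. However, a smaller $B$ makes the chart (2) larger, so the formula becomes less local in $z$.

One cannot simply drop the word "affine" in the case $r=n$. Consider the Legendre pair $f=z_1z_2+z_1^4$ and $g=w_2^4-w_1w_2$, in the corresponding charts

$$z_1=w_2=y_1/\tau,\qquad z_2=y_2-2z_1^3,\qquad w_1=y_2+2w_2^3 .$$

The Hessian form is $dz\cdot dw=2\tau^{-1}dy_1dy_2$, so both of its elementary divisors have poles. Let $\mathcal M$ be the exponential module with exponent $f+z_2+2z_1^3$, which equals $f+y_2$ in the chart. Then $f$ has multiplicity one in $z^*\mathcal M$.

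This exponent is linear in $z_2$, so the Fourier integral reduces to evaluation at $z_1=w_2-1$. Thus $\widehat{\mathcal M}$ is the exponential module with exponent

$$(w_2-1)^4+2(w_2-1)^3-(w_2-1)w_1=g+y_2-1+2y_1/\tau .$$

So $g$ has multiplicity zero in $w^*\widehat{\mathcal M}$. Curved charts therefore need a further condition, such as that of Definition 3.1.

Finally, our results concern nearby cycles and formal data. They do not compute Stokes matrices, and they do not extend the global Lagrangian cycle of [Tak] to general modules.
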